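\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Cycles on moduli of bundles over double covers]{\MakeUppercase{Cycles on the universal moduli of bundles over double covers of curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
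Ghosh and Saha proved that, over $\CC$, the rational Chow ring of the universal stack of rank two bundles on hyperelliptic curves is generated by twisted $\kappa$-classes and embeds in the cohomology of a fiber. We extend the generation statement to ramified double covers $C\to B$ of curves of arbitrary genus $h$, and to arbitrary characteristic. If $C$ has genus $g$, the Chow ring in rank $r$ is tautological whenever $r(g-h)<4g-10h+6$, with one restriction in rank one and characteristic $2$. For every complex curve $B$ of positive genus this inequality is also necessary. For $h=0$ we obtain Saha's conjecture for $(r-4)g\le 5$ in every characteristic, including $2$, and complex counterexamples in all other cases except $(r,g)=(5,7)$.
\end{abstract}

\subjclass[2020]{14C15, 14C17, 14D20, 14H30}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The cohomology of the stack $Bun_{r,d}(C)$ of vector bundles on a curve is freely generated by K\"unneth components of Chern classes \cite{AB}. Its Chow ring is much larger, but most cycles do not deform with the curve. One can therefore hope for a simple answer when the curve moves in a large enough family. For the hyperelliptic family over $\CC$, Saha proposed the following.

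\begin{conjA}[\cite{Saha}]
Let $\cV$ be the universal stack of bundles of rank $r$ and degree $d$ over the stack $\cH_g$ of hyperelliptic curves of genus $g\ge2$. For every $C\in\cH_g$, the map $A^*(\cV)\to H^*(Bun_{r,d}(C))$ is injective, and its image is generated by twisted $\kappa$-classes.
\end{conjA}

\noindent This is due to Larson \cite{Larson} for $r=1$, to Saha \cite{Saha} for $r=g=2$, and to Ghosh and Saha \cite{GS} for $r=2$ and all $g$. The last paper also has partial results in higher rank and low genus. It rests on the computation of $A^*(\cH_{g,n})$ for $n\le 2g+6$ by Canning and Larson \cite{CL}, which is specific to covers of the line and excludes characteristic $2$.

We replace the line by an arbitrary curve, or family of curves, over an algebraically closed field $k$. Let $\cB\to S$ be a smooth projective family of curves of genus $h$ over a smooth quotient stack. Fix $g\ge\max(2,2h)$, and let $\cH$ be the stack of double covers of fibers of $\cB$ by smooth curves of genus $g$. These covers are ramified. Taking for $\cB$ the universal conic over $B\mathrm{PGL}_2$ gives $\cH=\cH_g$.

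Let $\cC\to\cH$ be the universal curve and $\pi$ the universal cover. Let $\cV\to\cH$ be the stack of bundles of rank $r$ and degree $d$ on the fibers of $\cC$, with universal bundle $\cE$. Put $K=c_1(\omega_{\cC/\cH})$. For monomials $\gamma_1,\dots,\gamma_m$ in $K,c_1(\cE),\dots,c_r(\cE)$ and a class $\Gamma\in A^*(\cB^m)$, set
\[
\kappa(\gamma_1,\dots,\gamma_m;\Gamma)=q_*\big((\pi_*\gamma_1\boxtimes\cdots\boxtimes\pi_*\gamma_m)\cdot\Gamma\big),\qquad q:\cB^m\times_S\cV\to\cV .
\]
These classes span the \emph{tautological ring} $R^*(\cV)$. The twisted $\kappa$-classes are the $\kappa(\gamma;1)$, and they generate $R^*(\cV)$ when $\cH=\cH_g$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
If $\operatorname{char}k=2$, assume $g\ge 4h-2$. Then $A^*(\cV)=R^*(\cV)$ for every $d$, provided that
\begin{equation}\label{eq:range}
r(g-h)<4g-10h+6 .
\end{equation}
\end{theorem}

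\noindent For $r=1,2,3$, condition \eqref{eq:range} reads $g\ge 3h-1$, $g\ge 4h-2$ and $g\ge 7h-5$. So the extra assumption in characteristic $2$ is automatic unless $r=1$ and $h\ge2$. For $h=0$ the condition is $(r-4)g\le5$. It cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let $k=\CC$ and let $d$ be arbitrary.
\begin{enumerate}
\item Let $\cB=B$ be any fixed curve of genus $h\ge1$. Then $A^*(\cV)=R^*(\cV)$ if and only if \eqref{eq:range} holds.
\item Let $\cH=\cH_g$. If $(r-4)g\ge6$ and $(r,g)\neq(5,7)$, then $A^*(\cV)\ne R^*(\cV)$, so Conjecture A fails.
\end{enumerate}
\end{theorem}

\noindent We do not decide the hyperelliptic case $(r,g)=(5,7)$. Injectivity into the cohomology of a fiber is special to $h=0$ (Remark \ref{rem:inj}). There it holds in all characteristics.

\begin{theorem}\label{thm:hyp}
Let $\cH=\cH_g$, with $k$ of any characteristic. Let $C\in\cH_g(k)$, let $\ell\ne\operatorname{char}k$ be a prime, and put $V=H^1(C,\Q_\ell)$. If $(r-4)g\le5$, then $A^*(\cV)$ is generated by twisted $\kappa$-classes and
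\[
A^*(\cV)\otimes\Q_\ell\xrightarrow{\ \simeq\ }H^{2*}(Bun_{r,d}(C),\Q_\ell)^{\operatorname{Sp}(V)} .
\]
For arbitrary $r$ and $g$, both statements hold in codimension at most $6g+24$.
\end{theorem}

The main ingredient is Theorem \ref{thm:vanish}. It says that for $0<n<4g-10h+6$, a cycle on $\cC^n$ which is anti-invariant under each of the $n$ involutions is supported where two of the points have the same image in $\cB$. Away from characteristic $2$ we prove this by exchanging the marked points with the branch points, and applying a Lefschetz theorem to the new double cover. The exchange is modeled on the use of quadratic reciprocity for multiple Dirichlet series, as in Fisher--Friedberg \cite{FF} and Diaconu--Pa\c{s}ol \cite{DP}. In characteristic $2$, the role of the new cover is played by the zeros of a logarithmic differential.

Section \ref{sec:gen} finds generators of $A^*(\cV)$. It combines the diagonal argument of Beauville \cite{Beauville}, used for stable bundles in \cite[\S3]{GS}, with the approximation by Quot schemes of \cite{BGL,HPL}. Section \ref{sec:vanish} proves the vanishing theorem, and Section \ref{sec:proofs} deduces Theorems \ref{thm:main} and \ref{thm:hyp}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} by constructing holomorphic forms and applying Mumford's method. For $h=0$, the threshold $n=4g+6$ is familiar from the birational geometry of $\cH_{g,n}$ \cite{BM}, and a holomorphic form in the case $g=2$ is constructed in \cite{FP}.

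\section*{Notation}

\noindent Chow groups have rational coefficients. Quotient stacks are of finite type, and their Chow groups are those of \cite{EG,Kresch}. Curves are connected, and a projective family carries a relatively ample line bundle. A stack of bundles has open quotient substacks whose complements have arbitrarily large codimension, and $A^i$ is computed on any of them with complement of codimension greater than $i$.

The powers $\cC^n$ are taken over $\cH$, and the powers $\cB^m$ over $S$. We omit pullbacks along projections, and write $q$ for projections along curve factors. We put
\[
b=g-2h+1\ge1,\qquad p=g-h=b+h-1,\qquad N=4g-10h+6=4b-2h+2 .
\]
Thus $p$ is the dimension of the Prym variety, and \eqref{eq:range} says $rp<N$. In characteristic $2$ we always assume $b>2h-2$, which is the hypothesis $g\ge4h-2$.

\section{Preliminaries}

\subsection{The stack of double covers}
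Let $\pi:C\to B$ be a point of $\cH$. It is separable since $g>h$. The line bundle $L=(\pi_*\cO_C/\cO_B)^\vee$ has degree $b$, and $\omega_C=\pi^*(\omega_B\otimes L)$. The fixed divisor of the involution $\iota$ has degree $2b$. The bundle $\pi_*\cO_C$ makes $\cH$ representable over a bounded stack of bundles on $\cB$, so $\cH$ is a quotient stack.

If $\operatorname{char}k\ne2$, the cover is $y^2=s$ with $s\in H^0(L^2)$. So $\cH$ is \'etale over the relative symmetric power $\cB^{(2b)}$, and is smooth.

If $\operatorname{char}k=2$, then $H^1(L)=0$, so the splittings of $\pi_*\cO_C\to L^\vee$ form an affine bundle $\widetilde\cH\to\cH$. A splitting presents the cover as
\begin{equation}\label{eq:AS}
y^2+s_1y=s_2,\qquad 0\neq s_1\in H^0(L),\quad s_2\in H^0(L^2).
\end{equation}
Thus $\widetilde\cH$ is open in a vector bundle over the Picard stack $\mathscr Pic^b(\cB/S)$, and $\cH$ is again smooth.

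\begin{lemma}\label{lem:pic}
If $b>h-1$, the pullback $A^*(\cB^m\times_S\mathscr Pic^b(\cB/S))\to A^*(\cB^m\times_S\cH)$ is surjective.
\end{lemma}
\begin{proof}
We have $H^1(L^2)=0$. So either $\cH$ or $\widetilde\cH$ is open in a vector bundle over the Picard stack. Apply excision and homotopy invariance.
\end{proof}

\subsection{Anti-invariant classes}
For a character $\epsilon:G\to\{\pm1\}$ of a finite group acting on $X$, let $A_*(X)^\epsilon$ be the isotypic part of the Chow group. Taking isotypic parts preserves excision sequences.

\begin{lemma}\label{lem:fibers}
Let $X\to T$ be a $G$-invariant morphism of quotient stacks. If $A_*(X_t)^\epsilon=0$ for every point $t$ of $T$ with values in an algebraically closed field, then $A_*(X)^\epsilon=0$.
\end{lemma}
\begin{proof}
In a fixed degree we may replace $T$ by an Edidin--Graham approximation, so assume that $T$ is an algebraic space. The Chow group of the fiber over a generic point injects into that of the geometric fiber. It is also the colimit of the Chow groups over open neighborhoods of that point. Hence each class in $A_*(X)^\epsilon$ comes from an isotypic class over a proper closed subset of $T$. Conclude by noetherian induction.
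\end{proof}

The group $\{\pm1\}^n$ acts on $\cC^n$ through the involutions $\iota_1,\dots,\iota_n$. A superscript ``$-$'' denotes the \emph{anti-invariant} classes, on which every $\iota_j$ acts by $-1$. For a multidegree $\mathbf a=(a_1,\dots,a_r)$ with sum $n$, fix a coloring $i:\{1,\dots,n\}\to\{1,\dots,r\}$ that takes the value $s$ exactly $a_s$ times. Let $\mathfrak S_{\mathbf a}$ be the group of color-preserving permutations. From now on $\epsilon$ is the character of $\{\pm1\}^n\rtimes\mathfrak S_{\mathbf a}$ which is $-1$ on each $\iota_j$ and trivial on $\mathfrak S_{\mathbf a}$.

Let $\cC^n_\circ\subset\cC^n$ be the locus where the $n$ points have distinct images in $\cB$. Let $\Delta,\Delta'\subset\cC^2$ be the diagonal and the graph of $\iota$, and set
\begin{equation}\label{eq:delta}
\delta=\tfrac12([\Delta]-[\Delta'])=[\Delta]-\tfrac12(\pi\times\pi)^*[\Delta_\cB].
\end{equation}
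As a correspondence, $\delta$ is the projector onto anti-invariant classes.

\begin{lemma}\label{lem:support}
Suppose that $\Gamma\in A^*(\cC^n\times_S\cB^m)^-$ vanishes on $\cC^n_\circ\times_S\cB^m$. Then $\Gamma=\sum_{j<l}\delta_{jl}\beta_{jl}$, where $\beta_{jl}$ is pulled back along the map to $\cC^{n-2}\times_S\cB^{m+1}$ that forgets the $l$-th point and applies $\pi$ to the $j$-th.
\end{lemma}
\begin{proof}
By excision, $\Gamma$ is a sum of terms $[\Delta_{jl}]\beta$ and $[\Delta'_{jl}]\beta$ with $\beta$ independent of the $l$-th point. The part of such a term that is anti-invariant under $\iota_j$ and $\iota_l$ is $\pm\frac12\delta_{jl}(\beta+\iota_j^*\beta)$, and $\beta+\iota_j^*\beta=\pi_j^*\pi_{j*}\beta$. The other involutions preserve classes of this form.
\end{proof}

\subsection{A Lefschetz operator}
In this subsection $C\to B$ is any family of separable ramified double covers of smooth projective curves, over a smooth quotient stack $Y$. We keep the notation $g,h,b,p,\delta$. Let $M_a\subset A^*(C^a_Y)$ be the space of anti-invariant, $\mathfrak S_a$-invariant classes, with $M_a=0$ for $a<0$. Define
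\[
\mathsf e:M_a\to M_{a+2},\quad \xi\mapsto\sum_{j<l}\delta_{jl}\,\xi_{\widehat{jl}},
\qquad
\mathsf f:M_{a+2}\to M_a,\quad \xi\mapsto q_*(\delta_{a+1,a+2}\,\xi).
\]
Here $\xi_{\widehat{jl}}$ is pulled back from the factors other than $j,l$, and $q$ forgets the last two factors. The next lemma is a form of K\"unnemann's Lefschetz theorem \cite{Kunnemann} for the Prym variety. For hyperelliptic curves, its last assertion is Tavakol's relation \cite{Tavakol}.

\begin{lemma}\label{lem:sl2}
We have $M_a=\mathsf eM_{a-2}$ for $a>p$. Moreover $\mathsf e^{p+1}(1)=0$.
\end{lemma}
\begin{proof}
Let $\xi\in M_a$ and expand $\mathsf{fe}\,\xi$ as a sum over pairs $j<l$. The pairs inside $\{1,\dots,a\}$ give $\mathsf{ef}\,\xi$. Each of the $2a$ pairs with $j\le a<l$ gives $\xi$. The last pair gives $\deg(\delta^2)\,\xi$, and $\deg(\delta^2)=\frac14\big(2(2-2g)-4b\big)=-2p$. Hence
\[
\mathsf{fe}-\mathsf{ef}=2(a-p)\quad\text{on }M_a .
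\]
So $\mathsf e$ and $-\mathsf f/2$ generate an action of $\mathfrak{sl}_2$ in which $M_a$ has weight $a-p$.

On a geometric fiber, $\delta$ cuts out a summand of the motive $\mathfrak h^1(C)$, and $\operatorname{Sym}^a\mathfrak h^1(C)=0$ for $a>2g$ by \cite[Theorem 4.2]{Kimura}. Lemma \ref{lem:fibers} gives $M_a=0$ for $a>2g$. Thus $\bigoplus M_a$ is a sum of finite-dimensional representations, and $\mathsf e$ maps onto every space of positive weight. Finally, $1\in M_0$ is a lowest weight vector of weight $-p$.
\end{proof}

\section{Generators for the Chow ring of the stack of bundles}\label{sec:gen}

\begin{proposition}\label{prop:gen}
Let $C\to Y$ be a smooth projective family of curves over a smooth quotient stack, and let $\cV$ be its stack of bundles of rank $r$ and degree $d$. Then $A^*(\cV)$ is spanned by the classes
\[
q_*\big((c_{i_1}(\cE)\boxtimes\cdots\boxtimes c_{i_n}(\cE))\cdot\Gamma\big),\qquad n\ge0,\quad 1\le i_j\le r,\quad \Gamma\in A^*(C^n_Y).
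\]
\end{proposition}
\begin{proof}
Fix a codimension $c$ and an open quotient substack $\mathcal U\subset\cV$ with complement of codimension greater than $c$. Let $F=\cO_C(\nu)^{\oplus r}$ with $\nu\gg0$. The spaces $\operatorname{Hom}(E,F)$ form a vector bundle over $\mathcal U$, and they surject onto $\bigoplus_x\operatorname{Hom}(E_x,F_x)$ for any $c+1$ distinct points $x$. A non-injective map is singular at each of these points, so such maps have codimension greater than $c$. The injective maps form an open substack $Q_0$ of the relative Quot scheme $Q\to Y$ of torsion quotients of $F$ of length $\deg F-d$. Therefore $A^c(\cV)=A^c(Q_0)$, and it suffices to prove the statement on $Q$.

The morphism $Q\to Y$ is smooth and projective of relative dimension $r(\deg F-d)$. On $Q\times_YQ$, the spaces $\operatorname{Hom}(E',F/E'')$ form a vector bundle $G$ of that rank. Its tautological section has the diagonal as its zero scheme, so $[\Delta_Q]=c_{\rm top}(G)$. Grothendieck--Riemann--Roch gives
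\[
\ch G=q_*\big(\ch(\cE'^\vee)\,(\ch F-\ch\cE'')\operatorname{td}(C/Y)\big).
\]
Hence $[\Delta_Q]$ is a sum of pushforwards from spaces $C^n_Y\times_YQ\times_YQ$ of products $\alpha\beta$. Here $\alpha$ is an external product of monomials in the $c_i(\cE')$, and $\beta$ does not involve the first copy of $Q$.

Letting $[\Delta_Q]$ act on $\zeta\in A^*(Q)$, we get $\zeta=\sum q_*(\alpha\cdot\Gamma)$, where $\Gamma$ is the pushforward of $\beta\zeta$ to $C^n_Y$. We can arrange that each monomial is a single Chern class by pushing $\Gamma$ forward along diagonals and projections.
\end{proof}

We return to the stack $\cV$ of the introduction.

\begin{lemma}\label{lem:coeff}
If $b>h-1$, then $R^*(\cV)$ does not change when we allow $\Gamma\in A^*(\cB^m\times_S\cH)$ in its definition.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pic}, and then Proposition \ref{prop:gen} in rank one to the family $\cB^{m+1}\to\cB^m$. This writes $\Gamma$ as a sum of classes $q_*(c_1(L)^{\boxtimes n}\cdot\Gamma')$ with $\Gamma'\in A^*(\cB^{m+n})$. Now substitute $2c_1(L)=\pi_*K-c_1(\omega_{\cB/S})\,\pi_*1$.
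\end{proof}

\section{Powers of the universal double cover}\label{sec:vanish}

\begin{theorem}\label{thm:vanish}
If $n$ is odd, or if $0<n<N$, then $A^*(\cC^n_\circ\times_S\cB^m)^-=0$ for all $m\ge0$.
\end{theorem}

Apply Lemma \ref{lem:fibers} to the projection to $\cB^{n+m}$. After enlarging $k$, we may fix a curve $B$ and a reduced divisor $D=x_1+\dots+x_n$ on it. We must show $A_*(X)^-=0$, where $X$ is the stack of covers $C\to B$ in $\cH$ together with a lift of each $x_j$.

The locus where the $j$-th lift is a ramification point is fixed by $\iota_j$, so it contributes nothing to $A_*(X)^-$. We remove these loci, and assume that the covers in $X$ are \'etale over $D$. The automorphism $\iota_1\cdots\iota_n$ of $X$ is isomorphic to the identity by means of $\iota$, which settles the case of odd $n$. For even $n$ put
\[
p'=\tfrac n2+h-1 .
\]
The hypothesis $n<N$ is equivalent to $p'<2b$.

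\subsection{Characteristic different from $2$}
Let $J$ be the generalized Jacobian of degree zero line bundles on $B$ trivialized along $D$. It is an extension of the Jacobian of $B$ by $\gm^n/\gm$. Let $U$ be the variety of reduced effective divisors of degree $2b$ on $B\setminus D$. A base point gives Abel--Jacobi maps $B\setminus D\to J$ and $U\to J$.

A point of $X$ consists of a branch divisor $E\in U$ and a line bundle $L$ with a trivialization $y$ along $D$, such that $(L,y)^{\otimes2}\simeq(\cO(E),1|_D)$. Such pairs $(L,y)$ have no automorphisms. So $X\to U$ is the pullback of $[2]:J\to J$. The involution $\iota_j$ is translation by the element $-1$ of the $j$-th copy of $\gm$. It therefore suffices to show $A_*(X)^\chi=0$ for each character $\chi$ of $J[2]$ that is nontrivial on all these $n$ elements.

Put $J'=J/\ker\chi$. Then $[2]$ factors through an \'etale isogeny $\phi:J'\to J$ of degree two. The group $A_*(X)^\chi$ is the anti-invariant Chow group of the double cover $X'=U\times_JJ'$ of $U$.

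Let $C'\to B$ be the smooth completion of $(B\setminus D)\times_JJ'$. We claim that it is ramified at every $x_j$. Let $t$ be a local parameter there. As $x$ tends to $x_j$, the $j$-th component of the section $1$ of $\cO(x)|_D$ vanishes to first order. So the Abel--Jacobi map is the product of a map regular at $x_j$ and the map $t$ to the $j$-th copy of $\gm$. By the condition on $\chi$, the cover $\phi$ pulls back to the squaring map on this copy. Since $\phi$ is a homomorphism, the claim follows. Thus $C'\to B$ is branched exactly along $D$, and its Prym variety has dimension $p'$.

Let $W\subset (C')^{2b}$ be the set of tuples with distinct images in $B\setminus D$. Addition in $J'$ gives a map $W\to X'$ over $U$. It identifies $X'$ with the quotient of $W$ by the kernel of the character $\epsilon$ of $\{\pm1\}^{2b}\rtimes\mathfrak S_{2b}$. Hence $A_*(X)^\chi\simeq A_*(W)^\epsilon$, which is the image under restriction of the space $M_{2b}$ attached to $C'$. Since $2b>p'$, Lemma \ref{lem:sl2} shows that $M_{2b}$ lies in the ideal generated by the $\delta_{jl}$. These classes vanish on $W$. \qed

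\subsection{Characteristic $2$}
Pass to the affine bundle of splittings over $X$, and use \eqref{eq:AS}. Let $E$ be the divisor of $s_1$, which has degree $b$ and is disjoint from $D$. Put $\varphi=s_2/s_1^2\in H^0(\cO(2E))$. A lift of $x_j$ is a solution of $w_j^2+w_j=\varphi(x_j)$, and $\iota_j$ adds $1$ to $w_j$.

Let $\mathbb V\to(B\setminus D)^{(b)}$ be the vector bundle with fibers $\mathbb V_E=H^0(\cO(2E))$. Let $W\to\mathbb V$ be the \'etale double cover
\[
w^2+w=\Lambda(\varphi),\qquad\Lambda(\varphi)=\sum_j\varphi(x_j),
\]
and let $W^{\rm sm}\subset W$ be the open set where the curve \eqref{eq:AS} is smooth. The map $w=\sum w_j$ is the quotient by the even products of the $\iota_j$. So $A_*(X)^-\simeq A_*(W^{\rm sm})^-$.

\smallskip\noindent\emph{Step 1: generators.}
Let $T$ be the closed set of divisors $E$ for which the linear form $\Lambda$ vanishes on $\mathbb V_E$. Over a geometric point outside $T$, the fiber of $W$ is an affine space and has no anti-invariant classes. By Lemma \ref{lem:fibers}, $A_*(W)^-$ is supported over $T$.

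By Serre duality, $E\in T$ if and only if some $\omega\in H^0(\omega_B(D-2E))$ has residue $1$ at every $x_j$. Let $\mathrm C$ be the Cartier operator. Then $\mathrm C\omega$ lies in $H^0(\omega_B(D-E))$ and has the same residues as $\omega$. Since $b>2h-2$, we get
\[
\mathrm C\omega-\omega\in H^0(\omega_B(-E))=0 .
\]
Writing $\omega=u\,dt$ in a local coordinate, this says $u'=u^2$. A zero of $u$ of odd order $e$ would give $e-1=2e$, so all zeros have even order. Therefore
\[
\operatorname{div}\omega=2Z-D,\qquad \deg Z=p',\qquad E\le Z .
\]
The semilinear operator $\mathrm C$ has finitely many fixed vectors in $H^0(\omega_B(D))$, so $T$ is finite. It follows that $A_*(W^{\rm sm})^-$ is spanned by the restrictions $\zeta_E$ of the classes
\[
[\mathbb V_E\times\{w=0\}]-[\mathbb V_E\times\{w=1\}],\qquad E\in T .
\]

\smallskip\noindent\emph{Step 2: relations.}
Fix $\omega$ and $Z$ as above, and an effective divisor $E'\le Z$ of degree $b-1$. We claim that
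\begin{equation}\label{eq:relation}
\sum_x\operatorname{mult}_x(Z-E')\,\zeta_{E'+x}=0 .
\end{equation}
Let $W'\subset W$ be the smooth closed subscheme lying over the curve $\{E'+x: x\in B\setminus D\}$. Locally on $B\setminus D$, choose an \'etale coordinate $t$ and an equation $\rho$ for $E'$. For $\varphi\in\mathbb V_{E'+x}$ write
\[
\omega=\rho^2v\,dt,\qquad\varphi=\frac{c}{\rho^2(t-t(x))^2},
\]
with $v$ and $c$ regular. The equation $u'=u^2$ becomes $v'=\rho^2v^2$. The only possible pole of $\varphi\omega$ outside $D$ is $x$, so the residue theorem gives
\[
\Lambda(\varphi)=\operatorname{Res}_x\varphi\omega=(cv)'(x)=(c'v+\rho^2cv^2)(x).
\]
The quantity $\eta=(c'v)(x)$ is the coefficient of $dt^2/(t-t(x))^2$ in the quadratic differential $d\varphi\cdot\omega$, which has at most a double pole at $x$. So $\eta$ is independent of $t$ and $\rho$, and is a regular function on $W'$. The function $\tilde w=w+\eta$ satisfies
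\[
\tilde w(\tilde w+1)=v(x)^2\,\sigma,\qquad\sigma=(c'^2+\rho^2c)(x).
\]
Near $x$ the double cover is $y^2+\rho\,(t-t(x))\,y=c$. By the Jacobian criterion, it is singular above $x$ exactly when $\sigma=0$. Thus $\sigma$ is a unit on $W'\cap W^{\rm sm}$. The divisor of $v$ is $2(Z-E')$, and $\tilde w=w$ wherever $v(x)=0$. So the divisor of $\tilde w/(\tilde w+1)$ on $W'\cap W^{\rm sm}$ is four times the left side of \eqref{eq:relation}. This proves the claim.

\smallskip\noindent\emph{Step 3: conclusion.}
Write $Z=z_1+\dots+z_{p'}$, with repetitions allowed. For a $b$-element subset $I\subset\{1,\dots,p'\}$, let $\zeta_I$ be the class attached to $\sum_{i\in I}z_i$. Then \eqref{eq:relation} says that $\sum_{I\supset I'}\zeta_I=0$ for every $(b-1)$-element subset $I'$. The map $I'\mapsto\sum_{I\supset I'}I$ is the raising operator of the $\mathfrak{sl}_2$-module $(\Q^2)^{\otimes p'}$. Its target has weight $2b-p'>0$, so it is surjective. Hence every $\zeta_I$ vanishes, and Theorem \ref{thm:vanish} is proved. \qed

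\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Tautological generation}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_n\subset A^*(\cV)$ be the span of the classes
\begin{equation}\label{eq:Fn}
q_*\Big(\big(c_{i(1)}(\cE)\boxtimes\cdots\boxtimes c_{i(n)}(\cE)\boxtimes\pi_*\gamma_1\boxtimes\cdots\boxtimes\pi_*\gamma_m\big)\cdot\Gamma\Big),\qquad\Gamma\in A^*(\cC^n\times_S\cB^m),
\end{equation}
where the coloring $i$, the number $m$ and the monomials $\gamma_l$ are arbitrary. Put $F_{-1}=0$. By Proposition \ref{prop:gen}, the $F_n$ span $A^*(\cV)$. The inequality $p<N$ means $b>h-1$, so $F_0=R^*(\cV)$ by Lemma \ref{lem:coeff}. It suffices to show that $F_n\subset F_{n-1}+F_{n-2}$ for $n\ge1$.

Decompose $\Gamma$ under $\{\pm1\}^n$. A component fixed by some $\iota_j$ is pulled back along $\pi$ in the $j$-th factor, and contributes to $F_{n-1}$ by the projection formula. So assume that $\Gamma$ is anti-invariant. Let $\mathbf a$ be the multidegree of the coloring. Averaging $\Gamma$ over $\mathfrak S_{\mathbf a}$ does not change \eqref{eq:Fn}, so assume also that $\Gamma$ is $\mathfrak S_{\mathbf a}$-invariant.

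Then $\Gamma$ vanishes on $\cC^n_\circ\times_S\cB^m$. If some $a_s>p$, this follows from Lemma \ref{lem:sl2} over the base $Y=\cC^{n-a_s}\times_S\cB^m$. Otherwise $n\le rp<N$, and it follows from Theorem \ref{thm:vanish}.

By Lemma \ref{lem:support}, $\Gamma=\sum\delta_{jl}\beta_{jl}$. Substitute \eqref{eq:delta}. The term $[\Delta_{jl}]\beta_{jl}$ replaces the $j$-th and $l$-th factors of \eqref{eq:Fn} by the single factor $\pi_*(c_{i(j)}(\cE)c_{i(l)}(\cE))$. The other term is pulled back along $\pi$ in both factors. Both contribute to $F_{n-2}$.
\end{proof}

\subsection{The hyperelliptic locus}
Now let $\cH=\cH_g$, so that $b=g+1$, $p=g$ and $N=4g+6$. Put $z=-\frac12c_1(\omega_{\cB/S})$. With rational coefficients the projective bundle formula applies to the conic bundle $\cB$, with basis $1,z$. Moreover $[\Delta_\cB]=z_1+z_2$, and $\tau=z^2$ is pulled back from a generator of the ring $A^*(B\mathrm{PGL}_2)$.

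\begin{lemma}\label{lem:z}
Over $\cH_g$ we have $\tau=0$, $K=(g-1)z$ and $z_1\delta=0$.
\end{lemma}
\begin{proof}
Write $c_1(L)=bz+\mu$ with $\mu\in A^1(\cH_g)$. The local equations $y^2+s_1y=s_2$ embed $\cC$ in a torsor $\mathbb A$ under $L$, with normal bundle $L^2$. Since $\cC\to\cH_g$ is smooth, the bundle $\Omega_{\mathbb A/\cH_g}\otimes L^2$ has a nowhere vanishing section on $\cC$. Its Chern roots are $c_1(L)$ and $2c_1(L)-2z$. As $\pi^*$ is injective,
\[
0=(bz+\mu)((b-1)z+\mu)=b(b-1)\tau+\mu^2+(2b-1)\mu z .
\]
Hence $\mu=\tau=0$ and $K=(b-2)z$. By \eqref{eq:delta}, $[\Delta]+[\Delta']=z_1+z_2$, so each of $\Delta,\Delta'$ restricts to $2z+K=bz$ on the other. Thus $bz_1[\Delta]=[\Delta][\Delta']=bz_1[\Delta']$.
\end{proof}

The ring $A^*(\cB^m)$ is generated by $\tau$ and the $z_j$. So the lemma shows that $R^*(\cV)$ is generated by twisted $\kappa$-classes.

\begin{proposition}\label{prop:inj}
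For all $r,d$ and $g\geq 2$, restriction to a fiber and the cycle class map give an isomorphism $R^*(\cV)\otimes\Q_\ell\simeq H^{2*}(Bun_{r,d}(C),\Q_\ell)^{\operatorname{Sp}(V)}$.
\end{proposition}
\begin{proof}
Write $c_i(\cE)=\alpha_i+\frac12\beta_iz+\xi_i$, where $\xi_i$ is anti-invariant and $\alpha_i,\beta_i\in A^*(\cV)$. Then $\beta_1=d$. Put $x_{ij}=q_*(\xi_i\xi_j)$. The classes $\alpha_i,\beta_i,x_{ij}$ are tautological. Lemma \ref{lem:z} gives $z\xi_i=0$. The invariant class $\xi_i\xi_j$ is thus killed by $z$, so it equals $\frac12x_{ij}z$. It follows that the $\alpha_i,\beta_i,x_{ij}$ generate $R^*(\cV)$.

By the theorem of Atiyah and Bott, in the $\ell$-adic form of \cite{HS},
\[
H^*(Bun_{r,d}(C),\Q_\ell)=\Q_\ell[\alpha_1,\dots,\alpha_r,\beta_2,\dots,\beta_r]\otimes\textstyle\bigwedge^\bullet(V^{\oplus r}),
\]
where the $i$-th copy of $V$ is spanned by the K\"unneth components of $\xi_i$. The group $\operatorname{Sp}(V)$ acts through the second factor. By the first fundamental theorem of invariant theory, the invariants of that factor are generated by the images of the $x_{ij}$. It remains to show that a polynomial in the $x_{ij}$ which vanishes in $\bigwedge^\bullet(V^{\oplus r})$ vanishes in the Chow ring.

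We may assume that the polynomial has a single multidegree $\mathbf a$ in the $\xi_i$. It then equals $q_*((\xi_{i(1)}\boxtimes\cdots\boxtimes\xi_{i(n)})\cdot\Gamma)$, where $\Gamma$ is an $\mathfrak S_{\mathbf a}$-invariant combination of the products $\prod\delta_{jl}$ over perfect matchings of $\{1,\dots,n\}$. The $\mathfrak S_{\mathbf a}$-invariant part of $V^{\otimes n}\subset H^n(C^n)$ is $\bigotimes_s\bigwedge^{a_s}V$, and the same formula embeds it in $\bigwedge^\bullet(V^{\oplus r})$. So $\Gamma$ vanishes in $H^n(C^n)$.

By the second fundamental theorem \cite[\S6]{DCP}, the relations among symplectic pairings are generated by Pfaffians of size $2g+2$. Since $V$ has odd degree, such a Pfaffian corresponds to the unsigned sum over all matchings of $2g+2$ indices. That sum is $\mathsf e^{g+1}(1)/(g+1)!$, which vanishes in the Chow ring by Lemma \ref{lem:sl2}. Hence $\Gamma=0$.
\end{proof}

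\begin{proof}[Proof of Theorem \ref{thm:hyp}]
For $(r-4)g\le5$, combine Theorem \ref{thm:main} and Proposition \ref{prop:inj}. For general $r$, the reduction in the proof of Theorem \ref{thm:main} can fail only when $\Gamma$ is anti-invariant, all $a_s\le g$, and $n\ge4g+6$. We may assume that each $\gamma_l$ in \eqref{eq:Fn} has positive degree, by pushing $\Gamma$ forward along the factors with $\gamma_l=1$. A nonzero anti-invariant class has positive codimension. So \eqref{eq:Fn} has codimension greater than
\[
\sum_s(s-1)a_s\ \ge\ g+2g+3g+4\cdot6=6g+24 .\qedhere
\]
\end{proof}

\section{Non-tautological classes}\label{sec:sharp}

In this section $k=\CC$, and $\cH$ is as in Theorem \ref{thm:sharp}.

\subsection{A criterion}

\begin{proposition}\label{prop:crit}
Suppose that $A^*(\cC^n_\circ)^\epsilon\ne0$ for some multidegree $\mathbf a=(a_1,\dots,a_r)$ with sum $n\ge2$. Then $A^*(\cV)\ne R^*(\cV)$ for every $d$.
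\end{proposition}
\begin{proof}
Choose $\Gamma\in A^*(\cC^n)^\epsilon$ with nonzero restriction to $\cC^n_\circ$, and put
\[
\Phi=q_*\big((\ch_{i(1)}\cE\boxtimes\cdots\boxtimes\ch_{i(n)}\cE)\cdot\Gamma\big)\in A^*(\cV).
\]
Choose nonzero integers $m_1,\dots,m_n$ with sum $d$. Let $P_1,\dots,P_n$ be the universal sections over $\cC^n_\circ$, and put $D_s=\sum_{i(l)=s}m_lP_l$. The bundle $\bigoplus_s\cO(D_s)$, with $\gm^r$ scaling its summands, defines
\[
\psi:\cC^n_\circ\times B\gm^r\to\cV,\qquad \psi^*:A^*(\cV)\to A^*(\cC^n_\circ)[t_1,\dots,t_r].
\]

The sections $P_l$ are disjoint, and $P_l^2=-KP_l$. So the pullback of a monomial $\gamma$ is a combination of $1,P_1,\dots,P_n$ whose coefficients are polynomials in $K$ and the $t_s$. Since $K$ is a pullback along $\pi$, the class $\pi_*\gamma$ involves the $P_l$ only through their images in $\cB$. Hence every $\iota_l$ fixes $\psi^*R^*(\cV)$ pointwise.

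The pullback of $\ch_i\cE$ is $\sum_s(t_s+D_s)^i/i!$. Expand $\psi^*\Phi$ accordingly. A term in which some factor contains no $D_s$ vanishes, because $\Gamma$ is anti-invariant. So in degree $\sum_j(i(j)-1)$ in the $t_s$, every factor is linear in the $D_s$. Up to a nonzero constant, this part of $\psi^*\Phi$ is
\[
\sum_{\sigma}\Big(\prod_jm_{\sigma(j)}\,t_{i(\sigma(j))}^{\,i(j)-1}\Big)\,(P_{\sigma(1)},\dots,P_{\sigma(n)})^*\Gamma ,
\]
summed over all maps $\sigma$ from $\{1,\dots,n\}$ to itself. If $\sigma$ misses $l$, its term is fixed by $\iota_l$. So only permutations contribute to the anti-invariant part. By induction on $s$, a permutation gives the monomial $\prod_st_s^{(s-1)a_s}$ exactly when it preserves the colors. The anti-invariant part of the coefficient of this monomial is therefore a nonzero multiple of $\Gamma|_{\cC^n_\circ}$. Thus $\Phi\notin R^*(\cV)$.
\end{proof}

The following is Mumford's argument, in the form given by Bloch and Srinivas \cite{BS}.

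\begin{lemma}\label{lem:mumford}
Let $n\ge1$. Suppose that $\cC^n_\circ$ carries a nonzero square-integrable regular form $\Theta$ of top degree that transforms by $\epsilon$. Then $A^*(\cC^n_\circ)^\epsilon\ne0$.
\end{lemma}
\begin{proof}
A general point of $\cC^n_\circ$ has no automorphisms. Choose a dense invariant open subset $Y$ which is a quasi-projective variety, and an equivariant smooth projective compactification $\overline Y$. Being square-integrable, $\Theta$ extends to $\overline Y$. Let $\Pi\in A^*(\overline Y\times\overline Y)$ be the projector attached to $\epsilon$, so that $\Pi^*\Theta=\Theta$.

If $A_0(Y)^\epsilon=0$, then $\Pi_*[y]$ vanishes on $Y$ for every point $y$. By \cite{BS} (see also \cite[\S10.2]{Voisin}), $\Pi$ is then supported on $(Z\times\overline Y)\cup(\overline Y\times Z)$ for a proper closed subset $Z$. Such a correspondence kills holomorphic forms of top degree, which is a contradiction. So $A_0(Y)^\epsilon\ne0$, and we conclude by excision.
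\end{proof}

A multidegree can be padded with zeros. So for given $g$ and $h$, it suffices to construct $\Theta$ for the smallest relevant $r$.

\subsection{An integrability estimate}
Let $u_1,\dots,u_{2b}$ be the ordered branch points, and let $x_1,\dots,x_n$ be the images of the marked points. Our forms will be, locally on $B^{2b+n}$, holomorphic multiples of
\begin{equation}\label{eq:local}
\prod_{l<l'}(u_l-u_{l'})\prod_{\substack{j<j'\\ i(j)=i(j')}}(x_j-x_{j'})\prod_{j,l}(x_j-u_l)^{-1/2}\;du\,dx ,
\end{equation}
where only pairs of points in the same coordinate disc occur.

The Fulton--MacPherson compactification \cite{FM} has a normal crossing boundary, with one divisor $D_\Sigma$ for each set $\Sigma$ of at least two points. Its discrepancy over $B^{2b+n}$ is $|\Sigma|-2$, and the difference of two points of $\Sigma$ vanishes on it to first order. Suppose that $\Sigma$ contains $e_0$ branch points and $e_s$ points of color $s$. Then the square of \eqref{eq:local} has order $\nu(\Sigma)-2$ along $D_\Sigma$, where
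\[
\nu(\Sigma)=2(|\Sigma|-1)+\sum_{s\ge0}e_s(e_s-1)-e_0\sum_{s\ge1}e_s=(e_0-1)(e_0+2)+\sum_{s\ge1}e_s(e_s+1-e_0).
\]
A form is square-integrable near a normal crossing boundary if its square has order greater than $-2$ along each component.

\begin{lemma}\label{lem:nu}
We have $\nu(\Sigma)>0$ if $\sum_{s\ge5}e_s\le3$, and also if $r=5$ and $e_0\le12$.
\end{lemma}
\begin{proof}
If $e_0=0$, then $\nu\ge2|\Sigma|-2>0$. If $e_0=1$, then $\nu=\sum_{s\ge1}e_s^2>0$. Let $e_0\ge2$. Each summand $e_s(e_s+1-e_0)$ is at least $-(e_0-1)^2/4$. Using this for $s\le4$ and putting $e=\sum_{s\ge5}e_s$, we get $\nu\ge(3-e)(e_0-1)+e$. For $r=5$, using it for all colors gives $\nu\ge(e_0-1)(13-e_0)/4$.
\end{proof}

\subsection{Base curves of positive genus}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
One direction is Theorem \ref{thm:main}. For the other, let $r\ge1$ be minimal with $rp\ge N$. Since $N=4p-6(h-1)$, we have $r\le4$.

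Let $\overline\cH\supset\cH$ be the stack of pairs $(L,s)$ with $\deg L=b$ and $0\ne s\in H^0(L^2)$. It is proper and \'etale over $B^{(2b)}$. It is irreducible, because $B^{(2b)}\to\Pic^{2b}(B)$ is surjective on fundamental groups. Let $\mathbb E$ be the rank $p$ bundle on $\overline\cH$ with fibers $H^0(\omega_B\otimes L)$. An element $\beta$ of such a fiber gives an anti-invariant differential $\beta/y$ on $C$. So a nonzero section of
\begin{equation}\label{eq:bundle}
\omega_{\overline\cH}\otimes\textstyle\bigwedge^{a_1}\mathbb E\otimes\cdots\otimes\bigwedge^{a_r}\mathbb E
\end{equation}
gives a nonzero top form $\Theta$ on $\cC^n$ that transforms by $\epsilon$. Its numerator is alternating in the points of each color, and its denominator is $\prod_j\sqrt{s(x_j)}$. After ordering the branch points, it is locally a holomorphic multiple of \eqref{eq:local}. Since $r\le4$, Lemma \ref{lem:nu} shows that $\Theta$ is square-integrable. It remains to find a nonzero section of \eqref{eq:bundle} with $n\ge2$.

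Write line bundles on $\overline\cH$ additively. Put $\lambda(M)=\det R\Gamma(B,M)$, and let $L_x$ be the fiber of $L$ at $x\in B$. The Deligne pairing
\[
\langle M,M'\rangle=\lambda(M\otimes M')-\lambda(M)-\lambda(M')+\lambda(\cO)
\]
is biadditive, and $\langle L,\cO(x)\rangle=L_x$ \cite{Deligne}. Serre duality gives $\langle L,\omega_B\otimes L^\vee\rangle=-2\lambda(L)$. It follows that
\[
\omega_{\overline\cH}=-\lambda(L^2)=-4\lambda(L)-\langle L,\omega_B\rangle,\qquad\det\mathbb E=\lambda(L)+\langle L,\omega_B\rangle ,
\]
and hence
\begin{equation}\label{eq:class}
\omega_{\overline\cH}+r\det\mathbb E=(r-4)\lambda(L)+(r-1)\langle L,\omega_B\rangle .
\end{equation}

Suppose that $r=4$. An odd theta characteristic gives $\omega_B\simeq\cO(2F)$ with $F\ge0$. Then $\prod_{x\in F}s(x)^3$ is a nonzero section of \eqref{eq:class}, and we take $\mathbf a=(p,p,p,p)$.

Suppose that $r\le3$. Then $h\ge2$, so $p\ge2$. Fix a general point $o\in B$. The bundle $-\lambda(L)+(b+1-h)L_o$ is pulled back from a principal polarization $\theta$ on $\Pic^b(B)$. Each $L_x-L_o$ is pulled back from an algebraically trivial bundle. So \eqref{eq:class} equals $A+wL_o$, where $A$ is algebraically equivalent to $(4-r)\theta$ and
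\[
w=(r-4)(b+1-h)+(r-1)(2h-2)=rp-N\ge0 .
\]
If $r\le2$, then $A$ is globally generated. If $r=3$, then $A$ is effective, and $\overline\cH\to\Pic^b(B)$ is surjective because minimality of $r$ gives $b>2h-2$. In both cases $A$ has a section $\vartheta$ that is nonzero on $\overline\cH$.

If $w$ is even, take $\mathbf a=(p,\dots,p)$ and the section $\vartheta\,s(o)^{w/2}$. If $w$ is odd, take $\mathbf a=(p,\dots,p,p-1)$. Then $\bigwedge^{p-1}\mathbb E=\det\mathbb E\otimes\mathbb E^\vee$, and we multiply $\vartheta\,s(o)^{(w-1)/2}$ by the evaluation map $\mathbb E\to L_o$. In each case $n$ is even and positive. Lemma \ref{lem:mumford} and Proposition \ref{prop:crit} complete the proof.
\end{proof}

\subsection{Hyperelliptic curves}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We take a multidegree $\mathbf a$ with sum $n=4g+6$ and all $a_s\le g$. We also take a nonzero $\mathrm{SL}_2$-invariant $I$ of binary forms $F_1,\dots,F_r$ of degrees $a_1,\dots,a_r$, homogeneous of degree $g-a_s$ in $F_s$. Writing $(F,G)_j$ for the $j$-th transvectant, the choices are as follows.
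\[
\begin{array}{c|c|c|c}
r&g&\mathbf a&I\\\hline
7&2&(2,2,2,2,2,2,2)&1\\
6&\ge3&(g,g,g,g,3,3)&(F_5,F_6)_3^{\,g-3}\\
5&\ge6\text{, even}&(g,g,g,g,6)&(F_5,F_5)_6^{\,(g-6)/2}\\
5&9&(9,9,8,8,8)&((F_3,F_4)_4,F_5)_8\\
5&\ge11\text{, odd}&(g,g,g,g-1,7)&\big(F_4,\,(Q,H)_1\,Q^{(g-11)/2}\big)_{g-1}
\end{array}
\]
In the last row $Q=(F_5,F_5)_6$ is a quadratic form and $H=(F_5,F_5)_2$ is the Hessian, of degree $10$. Their Jacobian $(Q,H)_1$ vanishes only if $Q=0$ or $H$ is the fifth power of a quadratic form. Both conditions are closed. The first fails for $X^7+Y^7$, and the second fails for $X^3Y^4$. So $I\neq0$.

Consider the space of squarefree polynomials $f=\sum_{l=0}^{2g+2}f_lx^l$ together with $n$ points $(x_j,y_j)$ on $y^2=f(x)$. Put $F_s=\prod_{i(j)=s}(x-x_j)$ and
\[
\Omega=I(F_1,\dots,F_r)\prod_{\substack{j<j'\\ i(j)=i(j')}}(x_j-x_{j'})\;df_0\wedge\cdots\wedge df_{2g+2}\wedge\frac{dx_1}{y_1}\wedge\cdots\wedge\frac{dx_n}{y_n}.
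\]
The polynomial in front is an invariant of degree $g-1$ in each point, so $\Omega$ is $\mathrm{SL}_2$-invariant. It is invariant under $(f,y)\mapsto(t^2f,ty)$ because $n=2(2g+3)$. Contracting with a basis of the Lie algebra of $\mathrm{SL}_2\times\gm$ gives a nonzero regular top form $\Theta$ on $\cC^n$, which transforms by $\epsilon$.

Write $f=t\prod_l(x-u_l)$. Then $\Omega$ is, up to sign, the product of $I\,dt/t$ and \eqref{eq:local}. So $\Theta^2$ defines a regular bicanonical form on $M_{0,2g+2+n}$. A boundary divisor of $\overline M_{0,2g+2+n}$ divides the points into two parts. For either part $\Sigma$, the map from the Fulton--MacPherson space is a $\mathrm{PGL}_2$-torsor near the generic point of $D_\Sigma$, and sends $D_\Sigma$ onto this divisor. So $\Theta^2$ has order at least $\nu(\Sigma)-2$ along it.

In the fourth row of the table, choose the part with at most $10$ branch points. In the other rows there are at most $7$ points of color at least $5$, and we choose the part containing at most $3$ of them. By Lemma \ref{lem:nu}, $\Theta$ is square-integrable. Now apply Lemma \ref{lem:mumford} and Proposition \ref{prop:crit}.
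\end{proof}

\section{Remarks on the remaining cases}

\begin{rem}
For $\cH=\cH_7$ and $r=5$, the reduction in the proof of Theorem \ref{thm:main} works for every multidegree except the permutations of $(7,7,7,7,6)$. The construction of Section \ref{sec:sharp} would require a linear invariant of binary sextics, and there is none. This is the only case of Conjecture A that is left open.
\end{rem}

\begin{rem}
Necessity of \eqref{eq:range} is proved only over $\CC$, and for $h\ge1$ only when the base curve is fixed. In characteristic $2$ we have not treated rank one in the range $3h-1\le g\le4h-3$, where $H^1(L)$ can be nonzero.
\end{rem}

\begin{rem}\label{rem:inj}
Theorem \ref{thm:hyp} has no direct analogue over a complex curve $B$ of positive genus. Choose $x,x'\in B$ with $x-x'$ not torsion. The class $\kappa(c_1(\cE);[x]-[x'])$ is homologically trivial on every fiber. On the other hand, fix a cover $C$ and a divisor $D_0$ of degree $d-1$ on it. The pullback of this class along $P\mapsto\cO(P+D_0)\oplus\cO^{\oplus(r-1)}$ is $\pi^*([x]-[x'])\in A^1(C)$, which is nonzero.
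\end{rem}

\end{document}
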